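\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\field}{\mathbf{k}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\rl}{\mathrm{rl}}
\newcommand{\tle}{\trianglelefteq}
\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\Init}{in}
\DeclareMathOperator{\Hilb}{Hilb}

\title{Lexicographic shifting, one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Babson, Novik, and Thomas on
lexicographic shifting. The theorem says that the ideals fixed by this
operation are the universal squarefree lexsegment ideals (USLIs), that
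the iterates of any other finitely generated squarefree strongly stable
ideal are distinct, and that iteration always converges to a USLI
determined by the Hilbert series. All three statements are obtained by
following the variable $x_1$. Only the basic properties of generic
initial ideals are used, and the iterates are shown to be distinct for
infinitely generated ideals as well.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the answer that Babson, Novik, and Thomas
\cite{BNT} gave to a question of Kalai \cite[Problem 5]{K} on
\emph{algebraic shifting}.

Symmetric algebraic shifting replaces the Stanley--Reisner ideal of a
simplicial complex by its generic initial ideal, and then makes the
result squarefree by means of an operation $\Phi$. When the reverse
lexicographic order is used, shifted complexes do not move \cite{AHH}.
Kalai asked whether the same is true for other term orders. It was shown
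in \cite{BNT} that \emph{lexicographic shifting},
$\Delta=\Phi\circ\Gin_{\lex}$, behaves very differently.

To state the result, fix a field $\field$ of characteristic zero, and put
$S=\field[x_1,x_2,\ldots]$ and $S_{[n]}=\field[x_1,\ldots,x_n]$. Let $\M$
be the set of proper monomial ideals of $S$ that have finitely many
minimal generators in each degree. A squarefree ideal $L\in\M$ is a
\emph{universal squarefree lexsegment ideal} (USLI) if, for squarefree
monomials $u>_{\lex}v$ of the same degree, $v\in L$ implies $u\in L$.

For $I\in\M$, the coefficient of $t^j$ in
$(1-t)^n\Hilb(I\cap S_{[n]},t)$ does not depend on $n$ once $S_{[n]}$
contains the minimal generators of $I$ of degree at most $j$. Call it
$B_j(I)$. It is the alternating sum $\sum_i(-1)^i\beta_{i,j}(I)$ of graded
Betti numbers used in \cite{BNT}. We record the \emph{$B$-sequence} of $I$
as the series $B(I)=\sum_jB_j(I)t^j$. Finally, we write $I\equiv_dJ$ if
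$I$ and $J$ agree in all degrees up to $d$. A sequence of ideals $I^{(i)}$
\emph{converges} to $L$ if, for each $d$, we have $I^{(i)}\equiv_dL$ for
all large $i$.

\begin{theorem}\label{main}
Let $I\in\M$.
\begin{enumerate}
\item If $I$ is a USLI, then $\Delta(I)=I$. If $I$ is squarefree strongly
stable and is not a USLI, then the ideals $\Delta^i(I)$, $i\geq0$, are
pairwise distinct.
\item The sequence $\Delta^i(I)$ converges, and its limit is the only USLI
$L$ with $B(L)=B(I)$.
\end{enumerate}
\end{theorem}

Shifted complexes correspond to squarefree strongly stable ideals, so for
Stanley--Reisner ideals this is \cite[Thm.~1.2]{BNT}. The version for $\M$
is proved in \cite[Section 5]{BNT}, except that the iterates are shown to
be distinct there only when $I$ is finitely generated.

The proof in \cite{BNT}, which is the only one we know of, counts the
facets of USLI and ``almost USLI'' complexes. It relies on a lemma of
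Pardue \cite{P} on generators of lex generic initial ideals, on the theorem
about revlex shifting quoted above, on the maximality of the Betti numbers
of squarefree lexsegment ideals \cite{AHHlex}, on Hochster's formula, and
on formulas of Eliahou--Kervaire type for Betti numbers. None of these is
needed here. We observe that $\Delta$ commutes with adding $x_1$ as a
generator and with multiplying by $x_1$, and that the USLIs are the ideals
built from these two operations alone. If a squarefree strongly stable
ideal arises from neither operation, then shifting it reduces the number of
generators not divisible by $x_1$ in the lowest degree where there are any.
The reason is that a product $\prod_j(x_j-b_jx_1)$ with all $b_j\neq0$ has
a pure power of $x_1$ among its terms, while the ideal contains no such
power.

Several of our tools have precedents. Divisibility by $x_1$ already guides
the facet count for almost USLIs in \cite[Section 4]{BNT}. Murai and Hibi
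\cite{MH} classify the ideals having the Hilbert function of a universal
lexsegment ideal by alternately removing a common factor and a linear form,
and the recursion in Section~\ref{USLI_section} is a squarefree form of
theirs. The study of $\Gin_{\lex}$ through projection from a generic point
goes back at least to Green \cite{G}; see also \cite{CS}. The step that we
believe to be new is Lemma~\ref{descent}, which yields distinctness and
convergence together.

Section~\ref{gin_section} reviews the definition of $\Delta$.
Section~\ref{USLI_section} introduces the two operations and describes
USLIs in their terms. Theorem~\ref{main} is proved in
Section~\ref{limit_section}. In Section~\ref{revlex_section}, on which that
proof does not depend, we also recover the inequality
$\Delta(I)\geq_{\lex}I$ of \cite{BNT}.

\section{Generic initial ideals and the squarefree operation}
\label{gin_section}

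This section collects standard material. We write $G(I)$ for the set of
minimal generators of $I\in\M$, and we always write a monomial as
$u=x_{i_1}\cdots x_{i_d}$ with $i_1\leq\cdots\leq i_d$. Its
\emph{prefixes} are the monomials $x_{i_1}\cdots x_{i_e}$, $e\leq d$. If
$v=x_{j_1}\cdots x_{j_d}$, then $u\tle v$ means that $i_k\leq j_k$ for all
$k$. A monomial ideal $I$ is \emph{strongly stable} if $u\tle v\in I$
implies $u\in I$. A squarefree monomial ideal is \emph{squarefree strongly
stable} if this implication holds for squarefree $u$ and $v$. Every USLI
has this property.

Let $\succ$ be the lex or the revlex order with
$x_1\succ x_2\succ\cdots$, and let $g\in GL_n(\field)$ act on $S_{[n]}$ by
$gx_j=\sum_ig_{ij}x_i$. We use the following facts from
\cite[Chapter~15]{E}. For a homogeneous ideal $H\subset S_{[n]}$, the
initial ideal $\Init_\succ(gH)$ is constant for $g$ in a nonempty Zariski
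open set, and this set meets the group of upper triangular matrices. The
constant value, $\Gin_\succ(H)$, is strongly stable and has the same
Hilbert function as $H$.

An upper triangular matrix of size $n+1$ preserves $S_{[n]}$, and a
Gr\"obner basis remains one when a variable is adjoined. So
$\Gin_\succ(HS_{[n+1]})=\Gin_\succ(H)S_{[n+1]}$. For $I\in\M$ we may
therefore define a strongly stable ideal $\Gin_\succ(I)\in\M$ by requiring
that
\[
\Gin_\succ(I)\equiv_d\Gin_\succ(I\cap S_{[n]})S
\]
whenever $S_{[n]}$ contains the elements of $G(I)$ of degree at most $d$.

The \emph{squarefree operation}
\[
\Phi(x_{i_1}x_{i_2}\cdots x_{i_d})=x_{i_1}x_{i_2+1}\cdots x_{i_d+d-1}
\]
is a bijection from monomials to squarefree monomials. Both $\Phi$ and its
inverse respect degrees, prefixes, divisibility by $x_1$, and the orders
$\tle$ and $>_{\lex}$. For $I,J\in\M$ put
\[
\Phi(J)=\langle\Phi(w):w\in G(J)\rangle
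\qquad\text{and}\qquad
\Delta(I)=\Phi(\Gin_{\lex}(I)).
\]
Note that $I\equiv_dI'$ implies $\Delta(I)\equiv_d\Delta(I')$. The next
lemma is well known \cite{AHH,EK}; we include a proof for completeness.

\begin{lemma}\label{Phi}
Let $J\in\M$ be strongly stable. Then a monomial $u$ lies in $J$ if and
only if $\Phi(u)\in\Phi(J)$, and $B(\Phi(J))=B(J)$. Consequently, for every
$I\in\M$ the ideal $\Delta(I)$ is squarefree strongly stable and
$B(\Delta(I))=B(I)$.
\end{lemma}

\begin{proof}
If $w$ divides $u$, then the prefix $u'$ of $u$ of degree $\deg w$
satisfies $u'\tle w$. Hence for $u\in J$ the shortest prefix of $u$ lying
in $J$ is a minimal generator. Thus $u$ has exactly one prefix in $G(J)$,
and $\Phi(u)\in\Phi(J)$. Conversely, if $w\in G(J)$ and $\Phi(w)$ divides
$\Phi(u)$, then $\Phi(u')\tle\Phi(w)$ for a prefix $u'$ of $u$. So
$u'\tle w$ and $u\in J$.

Now sort the monomials of $J\cap S_{[n]}$ by their prefix $w\in G(J)$, and
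those of $\Phi(J)\cap S_{[n]}$ by the prefix $\Phi(w)$ of the product of
their distinct variables. If $w$ has degree $e$ and last index $m$, and
$n\geq m+e-1$, then the two classes belonging to $w$ have generating
functions
\[
\frac{t^e}{(1-t)^{n-m+1}}
\qquad\text{and}\qquad
\Bigl(\frac{t}{1-t}\Bigr)^e\frac{1}{(1-t)^{n-(m+e-1)}}.
\]
These are equal, and only finitely many $w$ contribute to each degree.
\end{proof}

\section{Two operations and the structure of USLIs}\label{USLI_section}

We now show how to remove the variable $x_1$ from an ideal in a way that is
compatible with $\Delta$. Let $u\mapsto u^+$ be the substitution
$x_i\mapsto x_{i+1}$, and let $K^+$ be the ideal generated by the image of
an ideal $K$. Define $\alpha,\mu:\M\to\M$ by
\[
\alpha(K)=\langle x_1\rangle+K^+
\qquad\text{and}\qquad
\mu(K)=x_1K^+.
\]
The ideal $\alpha(K)$ contains all multiples of $x_1$, the ideal $\mu(K)$
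contains only multiples of $x_1$, and for every monomial $u$,
\[
u\in K\iff u^+\in\alpha(K)\iff x_1u^+\in\mu(K).
\]
Hence each $\omega\in\{\alpha,\mu\}$ is injective, and $\omega(K)$ is
squarefree strongly stable (respectively, a USLI) if and only if $K$ is.
Moreover, $\omega(K)\cap S_{[n]}$ depends only on $K\cap S_{[n-1]}$. Since
$K\cap\field=0$, it follows that
\begin{equation}\label{word}
\omega_1\cdots\omega_n(K)\cap S_{[n]}
=\omega_1\cdots\omega_n(0)\cap S_{[n]}
\qquad\text{for all }K\in\M,\ \omega_i\in\{\alpha,\mu\}.
\end{equation}
Counting monomials gives
\begin{equation}\label{B}
B(\alpha(K))=t+(1-t)B(K)
\qquad\text{and}\qquad
B(\mu(K))=tB(K).
\end{equation}

\begin{lemma}\label{commute}
The operation $\Delta$ commutes with $\alpha$ and with $\mu$.
\end{lemma}

\begin{proof}
All three operations respect $\equiv_d$, so it suffices to consider a
finitely generated $K\in\M$. Put $J=\Gin_{\lex}(K)$, and let $g$ be a large
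generic upper triangular matrix, so that $gx_1=g_{11}x_1$.

We have $g(\alpha(K))=\langle x_1\rangle+(\bar gK)^+$, where $\bar g$ is
$g$ without its first row and column. Hence
$\Gin_{\lex}(\alpha(K))=\langle x_1\rangle+J^+$. Next,
$g(\mu(K))=x_1\,g(K^+)$. The ideals $K^+$ and $K$ differ by a permutation
of finitely many variables, so they have the same generic initial ideal.
Hence $\Gin_{\lex}(\mu(K))=x_1J$. It remains to apply $\Phi$, using
$\Phi(u^+)=\Phi(u)^+$ and $\Phi(x_1u)=x_1\Phi(u)^+$.
\end{proof}

\begin{definition}
A squarefree strongly stable ideal $I\in\M$ is \emph{blocked} if
$x_1\notin I$ and $I\not\subseteq\langle x_1\rangle$.
\end{definition}

A squarefree strongly stable ideal $I$ that is not blocked has the form
$\alpha(K)$ if $x_1\in I$, and the form $\mu(K)$ otherwise. In both cases
$K$ is again squarefree strongly stable, so we can repeat this step and
write
\[
I=\omega_1(K_1)=\omega_1\omega_2(K_2)=\cdots,
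\]
stopping only if we meet a blocked ideal. We call this process the
\emph{expansion} of $I$. (The expansion of $0=\mu(0)$ never stops.)

\begin{lemma}\label{USLI}
A squarefree strongly stable ideal $I\in\M$ is a USLI if and only if its
expansion never stops. A USLI is fixed by $\Delta$, and no other USLI has
the same $B$-sequence.
\end{lemma}

\begin{proof}
Suppose that the expansion never stops. By \eqref{word}, for every $n$ the
ideal $I$ agrees in $S_{[n]}$ with the USLI $\omega_1\cdots\omega_n(0)$.
Any two monomials lie in some $S_{[n]}$, so $I$ is a USLI.

Now let $I$ be a USLI. If it has a minimal generator of degree $d$ that is
not divisible by $x_1$, then it contains $x_1x_{n+1}\cdots x_{n+d-1}$ for
all $n\geq1$. For large $n$ the only element of $G(I)$ that can divide this
monomial is $x_1$. Thus a USLI is never blocked. As $K_1,K_2,\ldots$ are
USLIs in turn, the expansion of $I$ never stops.

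By Lemma~\ref{commute}, $\Delta(I)=\omega_1\cdots\omega_n(\Delta(K_n))$.
So \eqref{word} shows that $\Delta(I)$ and $I$ agree in every $S_{[n]}$,
that is, $\Delta(I)=I$. Finally, $B_1(I)$ is the number of variables in
$I$, so $\omega_1=\alpha$ exactly when $B_1(I)\neq0$. Thus $B(I)$
determines $\omega_1$ and, by \eqref{B}, also $B(K_1)$. By induction it
determines every $\omega_n$, and hence $I$ by \eqref{word}.
\end{proof}

\section{Lex shifting of blocked ideals and the limit ideal}
\label{limit_section}

It remains to understand what $\Delta$ does to a blocked ideal $I$. Let
$d(I)$ be the least degree of a minimal generator of $I$ that is not
divisible by $x_1$, and let $c(I)\geq1$ be the number of such generators of
degree $d(I)$.

\begin{lemma}\label{descent}
If $I$ is blocked, then so is $\Delta(I)$, and either $d(\Delta(I))>d(I)$,
or $d(\Delta(I))=d(I)$ and $c(\Delta(I))<c(I)$. In particular, the ideals
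$\Delta^i(I)$ are pairwise distinct and $d(\Delta^i(I))\to\infty$.
\end{lemma}

\begin{proof}
Since $I$ is squarefree strongly stable and $x_1\notin I$, there are no
variables in $I$. Hence $x_1\notin\Delta(I)$.

Put $d=d(I)$ and $D=\binom{d+1}{2}\geq d$, and fix
$u=x_{j_1}\cdots x_{j_d}\in G(I)$ with $j_1>1$. Choose $n$ so that
$S_{[n]}$ contains the elements of $G(I)$ of degree at most $D$. Let
$H=I\cap S_{[n]}$ and $R=\field[x_2,\ldots,x_n]$. Take a generic
$g\in GL_n(\field)$ whose first row $(a_1,\ldots,a_n)$ has no zero entry.
The subring $T=g^{-1}R$ contains all the forms $a_ix_j-a_jx_i$, and
\[
T=\field[y_2,\ldots,y_n],\qquad\text{where }y_j=x_j-(a_j/a_1)x_1.
\]
A homogeneous polynomial lies in $R$ if and only if its lex initial
monomial does. Therefore, for every $e$,
\begin{equation}\label{elim}
\dim(\Gin_{\lex}(H)\cap R)_e=\dim(gH\cap R)_e=\dim(H\cap T)_e.
\end{equation}

Setting $x_1=0$ maps $T$ isomorphically onto $R$ and maps the monomial
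ideal $H$ into itself. So it embeds $H\cap T$ in $H\cap R$. The image does
not contain $u$. Indeed, the only preimage of $u$ in $T$ is
$y_{j_1}\cdots y_{j_d}$, in which $x_1^d$ appears with a nonzero
coefficient, and $x_1^d\notin H$ because $H$ is squarefree and
$x_1\notin H$. Thus the number \eqref{elim} is zero for $e<d$ and is less
than $c(I)$ for $e=d$.

On the other hand, the number \eqref{elim} is positive for $e=D$, because
\[
\prod_{1\leq i<j\leq d+1}(a_ix_j-a_jx_i)\in H\cap T.
\]
To see that this product is in $H$, note that none of its monomials misses
two of the variables $x_1,\ldots,x_{d+1}$, and that every product $v$ of
$d$ distinct variables among these satisfies $v\tle u$.

We conclude that $\Gin_{\lex}(I)$ has minimal generators not divisible by
$x_1$, that none of them has degree less than $d$, and that fewer than
$c(I)$ of them have degree $d$. Since $\Phi$ respects degrees and
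divisibility by $x_1$, the lemma follows.
\end{proof}

\begin{example}
The ideal $I=\langle x_1x_2,x_1x_3,x_2x_3\rangle$ is blocked, with $d(I)=2$
and $c(I)=1$. So every quadratic monomial of $\Gin_{\lex}(I)$ is divisible
by $x_1$. The Hilbert function and strong stability then force
$\Gin_{\lex}(I)=\langle x_1^2,x_1x_2,x_1x_3,x_2^3\rangle$. Hence
$\Delta(I)=\langle x_1x_2,x_1x_3,x_1x_4,x_2x_3x_4\rangle$ and
$d(\Delta(I))=3$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) By Lemma~\ref{USLI}, a USLI is fixed by $\Delta$, and any other
squarefree strongly stable ideal has the form
$I=\omega_1\cdots\omega_n(K)$ with $n\geq0$ and $K$ blocked. In the latter
case $\Delta^i(I)=\omega_1\cdots\omega_n(\Delta^i(K))$ by
Lemma~\ref{commute}. These ideals are distinct by Lemma~\ref{descent},
since $\alpha$ and $\mu$ are injective.

(2) We prove the following claim by induction on $d$: \emph{for every
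$I\in\M$ there is a USLI $L^{(d)}$ such that $\Delta^i(I)\equiv_dL^{(d)}$
for all large $i$.} For $d=0$ take the zero ideal.

Let $d\geq1$. Replacing $I$ by $\Delta(I)$, we may assume that $I$ is
squarefree strongly stable. If it contains exactly $r$ variables, then
$I=\alpha^r(K)$ with $x_1\notin K$. Either $K\subseteq\langle x_1\rangle$,
or $K$ is blocked and Lemma~\ref{descent} applies. In both cases there is
an $s\geq0$ such that every minimal generator of $\Delta^s(K)$ of degree at
most $d$ is a squarefree proper multiple of $x_1$. So
$\Delta^s(K)\equiv_d\mu(K')$ for some $K'\in\M$. By the induction
hypothesis there is a USLI $L'$ with $\Delta^i(K')\equiv_{d-1}L'$ for all
large $i$. Since $\mu$ raises degrees by one, Lemma~\ref{commute} gives
\[
\Delta^{s+i}(I)=\alpha^r\Delta^i(\Delta^s(K))
\equiv_d\alpha^r\mu(\Delta^i(K'))\equiv_d\alpha^r\mu(L')
\]
for all large $i$. As $\alpha^r\mu(L')$ is a USLI, the claim is proved.

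Thus $\Delta^i(I)$ converges to an ideal $L\in\M$ with $L\equiv_dL^{(d)}$
for all $d$. Being a USLI is checked degree by degree, so $L$ is a USLI.
The number $B_j$ depends only on the components of degree at most $j$, so
$B(L)=B(I)$ by Lemma~\ref{Phi}. Uniqueness is part of Lemma~\ref{USLI}.
\end{proof}

\section{Remarks on monotonicity and revlex shifting}\label{revlex_section}

For distinct $I,I'\in\M$, write $I'>_{\lex}I$ if, in the least degree where
they differ, the lex-largest monomial lying in only one of them lies in
$I'$. In \cite{BNT}, convergence is deduced from the inequality
$\Delta(I)\geq_{\lex}I$ for squarefree strongly stable $I$. We did not need
this inequality, but we end with a direct proof of it.

The lemma below is one half of the theorem of Aramova, Herzog, and Hibi
\cite{AHH} on revlex shifting; other proofs of that theorem are in
\cite{BNT,M}. Our argument refines the known fact that the products of $d$
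out of $m+d-1$ generic linear forms in $m$ variables span all forms of
degree $d$ (see \cite{T}).

\begin{lemma}\label{revlex}
If $I\in\M$ is squarefree strongly stable and $\Phi(u)\in I$, then
$u\in\Gin_{\rl}(I)$.
\end{lemma}

\begin{proof}
Let $u=x_{i_1}\cdots x_{i_d}$. Take $n$ large and a generic
$g\in GL_n(\field)$ all of whose minors are nonzero, and put $\ell_j=gx_j$.
For $0\leq k\leq d$, let $V_k$ be the span of the products
$\ell_{j_1}\cdots\ell_{j_k}$ whose indices are distinct and satisfy
$j_p\leq i_p+p-1$ for all $p$. These bounds increase with $p$, so they
still hold after the indices are sorted. Hence
$V_d\subseteq g(I\cap S_{[n]})$.

Starting from $f_0=1$, we construct $f_k\in V_k$ with
$\Init_{\rl}(f_k)=x_{i_1}\cdots x_{i_k}$. Put $m=i_k$ and
$Q=\langle x_{m+1},\ldots,x_n\rangle$. Each product spanning $V_{k-1}$
omits $m$ of the forms $\ell_1,\ldots,\ell_{m+k-1}$, and modulo $Q$ the
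variable $x_m$ is a linear combination of those $m$ forms. So
$x_mV_{k-1}\subseteq V_k+Q$, and some $f_k\in V_k$ is congruent to
$x_mf_{k-1}$ modulo $Q$. Every monomial of degree $k$ in $Q$ is
revlex-smaller than $x_{i_1}\cdots x_{i_k}$, so $f_k$ has the required
initial monomial. Taking $k=d$ proves the lemma.
\end{proof}

As in \cite{BNT}, the inequality now follows by comparing the two orders.

\begin{proposition}
If $I\in\M$ is squarefree strongly stable and is not a USLI, then
$\Delta(I)>_{\lex}I$.
\end{proposition}

\begin{proof}
By Theorem~\ref{main}, $\Delta(I)\neq I$. Let $d$ be the least degree where
they differ. The monomials of degree $d$ lying in only one of them are
minimal generators, so they are squarefree and finite in number. Let
$\Phi(v)$ be the lex-largest one, and suppose that $\Phi(v)\in I$.

Take $n$ large and $g\in GL_n(\field)$ generic for both orders, and put
$V=g(I\cap S_{[n]})_d$. Let $P$ be the set of monomials $u\geq_{\lex}v$ of
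degree $d$ in $S_{[n]}$, and let $U=\{u\in P:\Phi(u)\in I\}$. By
Lemma~\ref{Phi} and the choice of $v$, we have
$P\cap\Gin_{\lex}(I)=U\setminus\{v\}$. Let $\rho$ be the linear map that
deletes all terms outside $P$. For $f\in V$ with $\rho f\neq0$ we have
$\Init_{\lex}(\rho f)=\Init_{\lex}(f)$, so $\dim\rho V=|U|-1$. But by
Lemma~\ref{revlex} each $u\in U$ equals $\Init_{\rl}(f)$ for some $f\in V$,
and then $u=\Init_{\rl}(\rho f)$ as well. So $\dim\rho V\geq|U|$, a
contradiction.
\end{proof}

\begin{remark}
For a squarefree strongly stable ideal $I$, Lemmas~\ref{Phi}
and~\ref{revlex} show that $\Phi(\Gin_{\rl}(I))$ contains $I$ and has the
same $B$-sequence. The two ideals are therefore equal. This recovers the
full theorem of \cite{AHH} that revlex shifting fixes every shifted
complex.
\end{remark}

\end{document}
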